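\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Dis}{\mathrm{Dis}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Hilbert's fifth problem for racks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every continuous rack structure on a connected topological manifold is real analytic along its orbits. On each orbit the inner automorphisms act through a finite-dimensional Lie group. In particular, a transitive topological rack is an augmented Lie rack. The construction is functorial.
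\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, topological spaces are separable and metrizable, and dimension means covering dimension.

A \emph{rack} is a set $X$ with a binary operation $\rhd$ whose left translations $L_x:y\mapsto x\rhd y$ are bijective and which satisfies
\[
x\rhd(y\rhd z)=(x\rhd y)\rhd(x\rhd z).
\]
The translations generate the group $\Inn(X)$ of \emph{inner automorphisms}. Its orbits are called the \emph{orbits} of $X$, and $X$ is \emph{transitive} if it has only one. A rack is \emph{pointed} if it has a distinguished element $e$ with $e\rhd x=x$ and $x\rhd e=e$ for all $x$. The basic examples are the \emph{augmented racks} of \cite{FR}: a $G$-set $X$ with a map $\phi:X\to G$ such that $\phi(gx)=g\phi(x)g^{-1}$, and with $x\rhd y=\phi(x)y$.

Racks entered Lie theory through Loday's problem of integrating Leibniz algebras \cite{Lod}. Kinyon \cite{Kin} showed that the tangent space at $e$ of a smooth pointed rack is a Leibniz algebra. Covez \cite{Cov} integrated Leibniz algebras to local racks, and Bordemann and Wagemann \cite{BW} integrated them to global augmented racks over Lie groups. In all this work smoothness is part of the definition.

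For groups it need not be. By the solution of Hilbert's fifth problem, due to Gleason, Montgomery and Zippin \cite{MZ}, a topological group on a manifold is a Lie group. The purpose of this paper is to determine what remains of that theorem for racks.

Topological racks were introduced, in the idempotent case of quandles, by Rubinsztein \cite{Rub}. Their classification has been studied on one-dimensional manifolds, see \cite{CES} and, for distributive quasigroups, \cite{Str}. The closest general result we know is due to Ishikawa \cite[Theorem 2.4]{Ish}, which we quote from \cite[\S2]{Nos}: the inner automorphism group of a \emph{smooth transitive} quandle is a Lie group. Both hypotheses are restrictive. A pointed rack with more than one point is never transitive, and its inner automorphism group can be infinite-dimensional even when the operation is analytic.

We remove both hypotheses. Let $X$ be any topological rack on a connected manifold, or more generally on a connected, locally connected, locally compact space of finite dimension. We show that $\Inn(X)$ acts on each orbit through a finite-dimensional Lie group. Each orbit thereby becomes an analytic augmented Lie rack, the product of any two orbits is analytic, and continuous morphisms are analytic on orbits. This is Theorem \ref{main}. For a transitive rack it gives the exact analogue of the theorem for groups. In general no more can be expected: Proposition \ref{wild} exhibits a pointed rack on the plane which is not $C^1$ for any differentiable structure. In particular, the theorem does not attach a Leibniz algebra to a merely topological pointed rack.

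The main difficulty is that no locally compact group is given, and the orbits need not be locally compact subspaces. We use the theorem of Montgomery and Zippin only after local compactness has been proved. For the same reason the Hilbert--Smith conjecture, whose proof was recently announced in \cite{HS}, does not settle the question, and we do not use it. The work is done in Appendix A. There we prove a criterion for a path-connected transformation group to be a Lie group on each orbit (Theorem \ref{FC}). It requires that every element commute with the stabilizer of some finite set.

Several ideas in the Appendix have classical sources. The locally path-connected topology on a group, and the use of compact sets of maximal dimension, come from Gleason and Palais \cite{GP}. Lemma \ref{stable} is a version of a standard fact about stable points, compare \cite{BB}. Local compactness of automorphism groups is a familiar theme in topological geometry, see \cite{Bod}. Our hypothesis is modelled on groups with finite conjugacy classes \cite{Neu}, and the proof of Proposition \ref{identity} is in the spirit of the chain conditions of \cite{BS}.

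\section{Peano spaces and topological racks}

\subsection{Peano spaces and their transformation groups}

A \emph{Peano space} is a nonempty, connected, locally connected, locally compact space. A compact Peano space is a \emph{Peano continuum}. Connected topological manifolds are Peano spaces. We use the following classical facts \cite[\S50]{Kur}. Peano spaces are path-connected and locally path-connected, and each of their compact subsets lies in a Peano continuum. The Peano continua are the continuous images of $[0,1]$. Hence continuous images, finite products and connected finite unions of Peano continua are Peano continua.

For a Peano space $X$, let $\HH(X)$ be its homeomorphism group with the topology of uniform convergence on compact sets. It is a Polish group acting continuously on $X$ \cite{Are}. Polish groups are complete in their two-sided uniformity: a sequence $(a_k)$ converges if $a_k^{-1}a_l\to1$ and $a_ka_l^{-1}\to1$ as $k,l\to\infty$.

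Let $G$ be a topological group. The path components of its open sets form a base of a finer group topology \cite{GP}, and we write $G^\tau$ for the resulting group. It is first countable and locally path-connected. A continuous map from a locally path-connected space to $G$ is also continuous as a map to $G^\tau$. In particular $G$ and $G^\tau$ have the same paths.

\begin{defi}
A topological group is \emph{$\sigma$-Peano} if it is path-connected and is a countable union of Peano continua.
\end{defi}

If $G$ is $\sigma$-Peano, it is an increasing union of a sequence of Peano continua containing $1$. Moreover $G^\tau$ and the commutator subgroup $[G,G]$ are again $\sigma$-Peano. We write $[g,h]=ghg^{-1}h^{-1}$.

All actions are jointly continuous. If $G$ acts on $X$, it acts diagonally on the powers $X^m$. For $z\in X^m$ we denote by $G_z$ the stabilizer of $z$, and by $G_{[z]}$ the normal subgroup of elements fixing $Gz$ pointwise.

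\begin{defi}
An action of $G$ on $X$ satisfies \emph{condition (FC)} if for every $g\in G$ there are $m$ and $\mathbf{x}\in X^m$ such that every element of $G_{\mathbf{x}}$ commutes with $g$.
\end{defi}

This condition passes to subgroups. Concatenating tuples, one may replace $g$ in it by any finite subset of $G$.

We shall need four classical theorems.
\begin{enumerate}
\item[(L1)] A connected locally compact group acting faithfully and transitively on a finite-dimensional Peano space is a Lie group \cite[\S6.3]{MZ}.
\item[(L2)] A path-connected subgroup of a Lie group is a connected immersed Lie subgroup \cite{Yam}.
\item[(L3)] A continuous action of a Lie group on a smooth manifold by diffeomorphisms is smooth \cite[\S5.2]{MZ}.
\item[(L4)] In a compact connected group the path component of $1$ is dense \cite[Theorem 9.60]{HM}. A connected, locally compact, metrizable abelian group is the product of some $\R^a$ and a compact group with a dense cyclic subgroup \cite[\S\S9, 25]{HR}. It therefore has a dense finitely generated subgroup.
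\end{enumerate}

\subsection{(Augmented) topological racks}

A \emph{topological rack} is a rack on a topological space such that $\rhd$ is continuous and each $L_x$ is a homeomorphism. By an \emph{analytic augmented Lie rack} we mean an augmented rack in which $G$ is a Lie group, $X$ is a real analytic manifold, and the action and $\phi$ are analytic. No base point is required.

Self-distributivity says that each $L_x$ is an automorphism of $X$. Every automorphism $h$ satisfies
\begin{equation}\label{conj}
hL_xh^{-1}=L_{h(x)}.
\end{equation}
Let $\Dis(X)$ be the subgroup of $\Inn(X)$ generated by all $L_xL_y^{-1}$.

\begin{prop}\label{dis}
Let $X$ be a topological rack on a Peano space. Let $x\in X$, and let $G=\Dis(X)\subset\HH(X)$.
\begin{enumerate}
\item The group $G$ is $\sigma$-Peano and normal in $\Inn(X)$, and $\Inn(X)=\langle L_x\rangle G$.
\item The action of $G$ on $X$ satisfies (FC).
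\item The group $G_{[x]}$ fixes the whole orbit $\Inn(X)x$ pointwise.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{1.} The map $y\mapsto L_y$ is continuous. So $G$ is a countable union of continuous images of powers of $X$, each containing $1$, and it is $\sigma$-Peano. It is normal by (\ref{conj}), and $L_y=(L_yL_x^{-1})L_x$.

\textbf{2.} An element of $G$ is a word in finitely many translations $L_{x_i}$. By (\ref{conj}) it commutes with every automorphism fixing all the $x_i$.

\textbf{3.} An element of $G_{[x]}$ commutes with $L_x$. Hence it fixes each of the sets $L_x^j(Gx)$, $j\in\mathbb{Z}$, pointwise.
\end{proof}

Some examples show what can be hoped for. The orbits of a Lie group under $g\rhd h=ghg^{-1}$ are its conjugacy classes. They need not be locally closed, as the Mautner group shows. On a compact connected abelian group the operation $x\rhd y=2x-y$ defines a transitive rack. Taking a solenoid or an infinite-dimensional torus, we see that local connectedness and finite dimension are both needed.

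Next, let $f:\R^2\to\R$ be continuous with $f(a,0)=f(0,b)=0$ for all $a,b$. Then
\begin{equation}\label{plane}
(a,u)\rhd(b,v)=\big(b,\,v+f(a,b)\big)
\end{equation}
defines a pointed topological rack on $\R^2$. For $f(a,b)=ab$ it is Kinyon's rack $x\rhd y=e^{\mathrm{ad}_x}y$ of the Leibniz algebra whose only nonzero bracket is $[e_1,e_1]=e_2$. The second example below arises from this rack by the gauging construction of \cite{BW}, applied to the continuous map $(b,v)\mapsto\psi(b)\,(b,v)$.

\begin{prop}\label{wild}
Consider the rack (\ref{plane}).
\begin{enumerate}
\item If $f(a,b)=e^{ab}-1$, then its inner automorphism group contains cubes of every dimension.
\item If $f(a,b)=a\psi(a)b$ with $\psi$ continuous and nowhere differentiable, then $\rhd$ is not of class $C^1$ for any $C^1$ structure on the topological space $\R^2$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{1.} The map $(a_1,\dots,a_k)\mapsto L_{(a_1,0)}\cdots L_{(a_k,0)}$ is injective on $\prod_i[2i,2i+1]$, since distinct exponential functions are linearly independent.

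\textbf{2.} The function $\varphi(a)=a\psi(a)$ is differentiable at no point $a\neq0$, so it is monotone on no interval. Suppose that a $C^1$ structure as in the statement exists. The map
\[
F(a,u)=(a,u)\rhd(1,0)=(1,\varphi(a))
\]
is $C^1$ and not constant. Composing it with a suitable local coordinate, we get a $C^1$ function without critical points on some open box $I\times I'$. This function has the form $\chi(\varphi(a))$. It has no local extremum, so $\chi\circ\varphi$ is injective on $I$. Then $\varphi$ is monotone on $I$, a contradiction.
\end{proof}

\section{Analyticity along the orbits}

\subsection{The main theorem}

Let $X$ be a topological rack on a finite-dimensional Peano space, for instance on a connected topological manifold. For an orbit $O\subset X$, let $I_O$ be the group of restrictions to $O$ of inner automorphisms of $X$. Put
\[
L^O:X\to I_O,\qquad L^O(y)=L_y|_O .
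\]

\begin{theorem}\label{main}
For every orbit $O$ of $X$ the following statements hold.
\begin{enumerate}
\item The group $I_O$ has a canonical structure of finite-dimensional Lie group with countably many components. Its action on the subspace $O\subset X$ is continuous, and so is the map $L^O$. As a homogeneous space of $I_O$, the orbit $O$ becomes a real analytic manifold whose inclusion into $X$ is continuous.
\item For every orbit $O'$, the maps $L^O:O'\to I_O$ and $\rhd:O'\times O\to O$ are analytic. In particular $L^O:O\to I_O$ is an analytic augmented Lie rack which induces the given operation on $O$.
\item If $X'$ is another topological rack on a finite-dimensional Peano space, every continuous morphism of racks $X\to X'$ maps $O$ analytically into an orbit of $X'$.
\item If $O$ is locally closed in $X$, its manifold topology is the subspace topology. In this case its smooth structure is the only one on the space $O$ for which all $L_y|_O$, $y\in X$, are diffeomorphisms.
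\item If $O$ is dense in $X$, then $\Inn(X)\cong I_O$ is a Lie group acting continuously on $X$.
\end{enumerate}
\end{theorem}

In the transitive case we obtain a topological version of Joyce's description of homogeneous quandles by cosets \cite[Theorem 7.1]{Joy}.

\begin{cor}\label{trans}
Let $X$ be a transitive topological rack on a finite-dimensional Peano space. Then $X$ is a real analytic manifold, and its operation is analytic. More precisely, there are a Lie group $I$, a closed subgroup $H$ and an element $\sigma\in I$ centralizing $H$ such that, as a topological rack,
\[
X\cong I/H,\qquad aH\rhd bH=a\sigma a^{-1}bH .
\]
\end{cor}

This applies, for example, to every left distributive topological quasigroup on a connected manifold.

\subsection{Proof of the main theorem}

Put $G=\Dis(X)$ and fix $x\in O$. By Proposition \ref{dis}, the action of $G$ on $X$ satisfies the hypotheses of Theorem \ref{FC} of the Appendix. Thus $G^\tau/G_{[z]}$ is a connected Lie group for every $z\in X^m$.

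\medskip\noindent
\textbf{1.} By Proposition \ref{dis}(3), the Lie group $G^\tau/G_{[x]}$ is the group $I_O^0$ of restrictions to $O$ of elements of $G$. In particular it does not depend on $x$. It is normal in $I_O$ with cyclic quotient.

Conjugation by an element of $\Inn(X)$ is an automorphism of the topological group $G$, hence of $G^\tau$ and of $I_O^0$. Declaring $I_O^0$ to be open therefore makes $I_O$ a Lie group with countably many components. The continuous action of $G^\tau$ on the subspace $O$ descends to $I_O^0$, because the quotient map is open. So $I_O$ acts continuously on $O$, and the stabilizer $H$ of $x$ is closed. We give $O$ the analytic structure of $I_O/H$. Its components are the $G$-orbits in $O$.

The map $y\mapsto L_yL_x^{-1}$ is continuous from $X$ to $G$. Since $X$ is locally path-connected, it is continuous into $G^\tau$. Hence $L^O$ is continuous.

\medskip\noindent
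\textbf{2.} Let $y\in O'$, and consider the Lie group $E=G^\tau/G_{[(x,y)]}$. Since $G_{[(x,y)]}=G_{[x]}\cap G_{[y]}$, there are continuous homomorphisms from $E$ onto $I_O^0$ and onto $I_{O'}^0$. They are automatically analytic. So $g\mapsto gy$ is an analytic submersion from $E$ onto the component of $y$ in $O'$. By (\ref{conj}),
\[
L^O(gy)=g|_O\;L^O(y)\;(g|_O)^{-1},
\]
and the right-hand side is analytic in $g\in E$. Hence $L^O$ is analytic on $O'$, and so is $(y,z)\mapsto y\rhd z=L^O(y)z$ on $O'\times O$. The equivariance of $L^O:O\to I_O$ is again (\ref{conj}).

\medskip\noindent
\textbf{3.} Let $f:X\to X'$ be a continuous morphism. Since $f\circ L_y=L_{f(y)}\circ f$, it maps $O$ into an orbit $P$ of $X'$. Let $\Gamma\subset I_O\times I_P$ be the group generated by the pairs
\[
\Big(L^O(y)L^O(y')^{-1},\;L^P(f(y))L^P(f(y'))^{-1}\Big),\qquad y,y'\in X .
\]
It is path-connected by part 1, so it is a Lie group by (L2). It projects onto $I_O^0$. Hence $(\gamma_1,\gamma_2)\mapsto\gamma_1x$ is an analytic submersion from $\Gamma$ onto the component of $x$ in $O$. As $f(\gamma_1x)=\gamma_2f(x)$, the map $f$ is analytic on this component. The point $x\in O$ was arbitrary.

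\medskip\noindent
\textbf{4.} A locally closed orbit is locally compact. The bijection $I_O/H\to O$ is then a homeomorphism, by the open mapping theorem for transitive actions of $\sigma$-compact locally compact groups. Suppose that $O$ carries a smooth structure for which all $L_y|_O$ are diffeomorphisms. By (L3), $I_O$ acts smoothly for this structure. Then $I_O/H\to O$ is a smooth bijection of constant rank, hence a diffeomorphism.

\medskip\noindent
\textbf{5.} If $O$ is dense, the restriction map $\Inn(X)\to I_O$ is bijective. The identity component is then $G^\tau$, which acts continuously on $X$.\hfill$\Box$

\medskip
Corollary \ref{trans} follows from parts 1, 2 and 4 with $O=X$, $I=I_O$ and $\sigma=L_x$. The element $\sigma$ centralizes $H$ by (\ref{conj}).

\appendix

\section{Transformation groups satisfying condition (FC)}

This Appendix is devoted to the following theorem, which does not involve racks.

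\begin{theorem}\label{FC}
Let a $\sigma$-Peano group $G$ act on a finite-dimensional space $X$, and assume that the action satisfies (FC). Then $G^\tau/G_{[z]}$ is a connected Lie group for every $m$ and every $z\in X^m$.
\end{theorem}

The aim is to find a finitely generated subgroup of $G$ with a dense orbit in $Gz$. Condition (FC) then shows that the action of an element of $G$ on $Gz$ is determined by its values at finitely many points of $X$.

\subsection{Orbits of path-connected groups}

\begin{lemma}\label{stable}
Let $A$ be a nonempty compact space of finite dimension $d$. There are a closed set $B\subset A$ and a point $a\in A\setminus B$ with the following property. Let $Z$ be a space containing $A$, and let $h:[0,1]\times A\to Z$ be a homotopy such that $h_0$ is the inclusion, the image of $h$ has dimension at most $d$, and $a\notin h([0,1]\times B)$. Then $a\in h_1(A)$.
\end{lemma}

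\begin{proof}
We use \v{C}ech cohomology with integer coefficients. By Alexandroff's theorem \cite[Chapter VIII]{HW}, the dimension of a nonempty finite-dimensional compact space $F$ is the largest $q$ such that $H^q(F,E)\neq0$ for some closed $E\subset F$.

Choose a closed set $B\subset A$ and a nonzero class in $H^d(A,B)$. By continuity of \v{C}ech cohomology and Zorn's lemma, there is a minimal closed set $A'\supset B$ for which the restriction $\eta\in H^d(A',B)$ of this class is nonzero. Choose $a\in A'\setminus B$.

Let $h$ be as in the statement, and suppose that $a\notin h_1(A)$. Put
\[
F=h([0,1]\times A'),\qquad E=h([0,1]\times B)\cup h_1(A').
\]
Then $A'\cap E$ is a proper closed subset of $A'$ containing $B$. By minimality $\eta$ vanishes on it, so $\eta$ comes from
\[
H^d(A',A'\cap E)\cong H^d(A'\cup E,E).
\]
Since $H^{d+1}(F,A'\cup E)=0$, it comes from a class $\xi\in H^d(F,E)$. Thus $h_0^*\xi=\eta$. But $h$ is a homotopy of maps of pairs $(A',B)\to(F,E)$, and $h_1(A')\subset E$. Hence $h_0^*\xi=h_1^*\xi=0$, a contradiction.
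\end{proof}

Let a group $G$ act on a finite-dimensional space $Z$, and let $z\in Z$. We write $d(G,z)$ for the largest dimension of a compact subset of $Gz$.

\begin{prop}\label{orbits}
In this situation, assume that $G$ is path-connected.
\begin{enumerate}
\item Let $H\subset G$ be a subgroup with $d(H,z)=d(G,z)$. Then $G$ is generated by $H$ and $G_z$. If $H$ is normal, then $Hz=Gz$.
\item If $G$ is $\sigma$-Peano, then $G^\tau/G_z$ is a finite-dimensional Peano space. Moreover $G^\tau/S$ is a Peano space for every closed subgroup $S$ of $G^\tau$ containing $G_z$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A\subset Gz$ be compact of dimension $d(G,z)$, and take $B$ and $a$ as in Lemma \ref{stable}. Suppose that $a=z$. Let $U_0$ be the path component of $1$ in the open set $\{g\in G:gz\notin B\}$. It is open in $G^\tau$. If $(g_t)$ is a path in $U_0$ starting at $1$, the lemma applies to the homotopy $g_t^{-1}|_A$ and gives $z\in g_1^{-1}A$. Therefore
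\begin{equation}\label{plaque}
U_0z\subset A .
\end{equation}

\textbf{1.} Choose $A$ inside $Hz$. Translating it by an element of $H$, we may assume that $a=z$. By (\ref{plaque}), $U_0\subset HG_z$. The connected group $G^\tau$ is generated by $U_0$, which proves the first claim. If $H$ is normal, we get $G=HG_z$.

\textbf{2.} By the countable sum theorem of dimension theory, we can choose $A=\Theta z$ with $\Theta\subset G$ a Peano continuum. After translating $\Theta$ we may assume that $a=z$. The set $\Theta$ is compact in $G^\tau$. By (\ref{plaque}), its image in $G^\tau/G_z$ is a neighbourhood of the base point. So $G^\tau/G_z$ is locally compact, and so is its open continuous image $G^\tau/S$.

These coset spaces are metrizable, $\sigma$-compact, connected and locally connected, because $G^\tau$ is. The compact subsets of $G^\tau/G_z$ embed into $Z$. By the sum theorem, $G^\tau/G_z$ has finite dimension.
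\end{proof}

\subsection{An identity principle}

The next statement plays the part that analytic continuation plays in a Lie group.

\begin{prop}\label{identity}
Let a path-connected group $G$ act on a finite-dimensional space $X$, and assume (FC). Let $J\subset G$ be a closed subgroup and $D\subset G$ a path-connected subgroup. If $uDu^{-1}\subset J$ for all $u$ in a neighbourhood of $1$, then this holds for all $u\in G$.
\end{prop}

\begin{proof}
The set $\mathcal{F}=\{u\in G:uDu^{-1}\subset J\}$ is closed, and its interior $\Omega$ contains $1$. Suppose that $\mathcal{F}\neq G$. Since $G$ is connected, $\Omega$ has a boundary point $v$. Every neighbourhood of $v$ meets both $\Omega$ and $G\setminus\mathcal{F}$. Choose a symmetric open neighbourhood $U$ of $1$ with $UU\subset\mathcal{F}$, and put $V=vU\cap Uv$.

We construct $u_0,u_1,\ldots\in U$ and $v_0,v_1,\ldots\in V$ such that
\begin{equation}\label{order}
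v_iu_j\in\Omega\quad\text{for }j\le i,\qquad v_iu_{i+1}\notin\mathcal{F}.
\end{equation}
Start with $u_0=1$ and any $v_0\in V\cap\Omega$. Suppose that the terms of index at most $i$ have been chosen. The set
\[
V_i=\{w\in V: wu_j\in\Omega\text{ for all }j\le i\}
\]
is open and contains $v_i$. Put $u^*=v_i^{-1}v\in U$. Then $V_iu^*$ is a neighbourhood of $v$, so there is $v_{i+1}\in V_i$ with $v_{i+1}u^*\in\Omega$. Now $U'=\{u\in U:v_{i+1}u\in\Omega\}$ is a neighbourhood of $u^*$, so $v_iU'$ is a neighbourhood of $v$. Hence there is $u_{i+1}\in U'$ with $v_iu_{i+1}\notin\mathcal{F}$. This completes the construction.

Let $H_i$ be the path-connected group generated by the $u_jDu_j^{-1}$ with $j\le i$, and let $J_i=v_i^{-1}Jv_i$. By (\ref{order}),
\[
H_i\subset J_i,\qquad H_{i+1}\not\subset J_i .
\]
Moreover $v_iv^{-1}u_j\in UU\subset\mathcal{F}$ for all $i$ and $j$. Hence $H_{i+1}\subset vJ_iv^{-1}$.

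By (FC), there is $\mathbf{x}\in X^m$ whose stabilizer commutes with $v$. The integers $d(H_i,\mathbf{x})$ are nondecreasing and bounded, so $d(H_i,\mathbf{x})=d(H_{i+1},\mathbf{x})$ for some $i$. By Proposition \ref{orbits}(1), $H_{i+1}$ is generated by $H_i$ and by elements $b\in H_{i+1}$ commuting with $v$. Such an element satisfies $b=v^{-1}bv\in J_i$. Thus $H_{i+1}\subset J_i$, a contradiction.
\end{proof}

\subsection{A compactness criterion}

\begin{prop}\label{compact}
Let $O$ be a finite-dimensional Peano space. Let $Q=Q^{-1}\subset\HH(O)$ be a Peano continuum containing $1$ which generates a transitive group $M$, and let $\overline M$ be the closure of $M$ in $\HH(O)$.
\begin{enumerate}
\item Some neighbourhood of $1$ in $\HH(O)$ contains no nontrivial connected normal subgroup of $\overline M$.
\item There is a neighbourhood $\mathcal{N}$ of $1$ in $\HH(O)$ such that, for every compact set $Q'\subset\overline M$, the set
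\[
\Sigma=\{g\in\mathcal{N}: gQg^{-1}\cup g^{-1}Qg\subset Q'\}
\]
is relatively compact in $\HH(O)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $n=\dim O\ge1$. Fix $y\in O$. By Baire's theorem one of the compact sets $Q^my$ has an interior point. Finitely many of its translates by elements of $M$ cover any given compact set. Hence
\begin{equation}\label{exhaust}
\text{every compact subset of $O$ lies in $Q^my$ for some $m$.}
\end{equation}

\textbf{1.} We first exclude path-connected subgroups. Suppose that every neighbourhood of $1$ contains a nontrivial path-connected normal subgroup of $\overline M$. By transitivity, no such subgroup fixes $y$. We can therefore choose, alternately, such subgroups $K_1,\dots,K_{n+1}$ and neighbourhoods $\mathcal{U}_1\supset\dots\supset\mathcal{U}_{n+1}$ of $1$ with
\[
K_jy\not\subset\mathcal{U}_j^{\,n}y,\qquad K_{j+1}\subset\mathcal{U}_j .
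\]
Here $\mathcal{U}_j^{\,n}$ is the set of products of $n$ elements of $\mathcal{U}_j$. Put $N_j=K_jK_{j+1}\cdots K_{n+1}$ and $N_{n+2}=\{1\}$. These groups are path-connected and normal. Since $N_{j+1}\subset\mathcal{U}_j^{\,n}$, we have $N_{j+1}y\neq N_jy$. Proposition \ref{orbits}(1) gives $d(N_{j+1},y)<d(N_j,y)$ for $1\le j\le n+1$. Thus $d(N_1,y)>n$, which is impossible.

So there is a neighbourhood $\mathcal{N}_1$ of $1$ containing no nontrivial path-connected normal subgroup of $\overline M$. We may take it closed, and such that $\mathcal{N}_1y$ is relatively compact. Let $K\subset\mathcal{N}_1$ be a connected normal subgroup of $\overline M$. Passing to the closure, we may assume that $K$ is closed. The path component of $1$ in $K$ is normal in $\overline M$, hence trivial. If $k\in K$ and $(m_t)$ is a path in $M$ starting at $1$, then $[m_t,k]$ is a path in $K$ starting at $1$, so it is constant. As $M$ is path-connected, $K$ commutes with $M$.

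It follows that $K$ is compact. Indeed, every sequence in $K$ has a subsequence $(k_i)$ for which $k_iy$ and $k_i^{-1}y$ converge. We have $k_i^{\pm1}(qy)=q(k_i^{\pm1}y)$ for $q\in Q^m$. By (\ref{exhaust}), $k_i$ and $k_i^{-1}$ converge uniformly on compact sets, so $(k_i)$ converges in $\HH(O)$. Now (L4) shows that $K$ is trivial.

\medskip
\textbf{2.} Choose a metric on $O$ with compact closed balls. Choose a compact set $C\ni y$ and $\varepsilon>0$ such that $\mathcal{N}_1$ contains every homeomorphism which moves each point of $C$ by at most $2\varepsilon$. Let $C'$ be the closed $2\varepsilon$-neighbourhood of $C$, and put
\[
\mathcal{N}=\{g\in\HH(O):\dist(g^{\pm1}x,x)\le\varepsilon\text{ for all }x\in C'\}.
\]
The set $\Sigma$ is symmetric. For $g\in\Sigma$ we have $g(Q^my)\subset Q'^m\,gy$, so the orbits of points under $\Sigma$ are relatively compact. By the Arzel\`a--Ascoli theorem it suffices to show that $\Sigma$ is equicontinuous.

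Suppose that it is not. Then there are $g_k\in\Sigma$, points $x_k\to x$ and $\delta>0$ with
\begin{equation}\label{fail}
\dist(g_kx_k,g_kx)\ge\delta\quad\text{for all }k.
\end{equation}
Passing to a subsequence, we may assume that the graphs of the $g_k$ converge to a closed set $R\subset O\times O$ in the sense of Kuratowski \cite[\S29]{Kur}. This means that every point of $R$ is the limit of a sequence $(w_k,g_kw_k)$, and that every cluster point of such a sequence lies in $R$.

\smallskip
(a) \emph{If $q_k\to q$ and $g_kq_kg_k^{-1}\to q'$ in $\HH(O)$ along a subsequence, then $q\times q'$ maps $R$ onto $R$.} This follows by passing to the limit in
\[
g_k(q_k^{\pm1}w_k)=(g_kq_kg_k^{-1})^{\pm1}(g_kw_k).
\]

(b) \emph{The group $K=\{h\in\overline M:(\mathrm{id}\times h)R=R\}$ is totally disconnected.} It is closed. For $q'\in Q$, the sequence $g_k^{-1}q'g_k$ lies in $Q'$ and so has a cluster point $q$. By (a), $q\times q'$ preserves $R$, so $q'$ normalizes $K$. Hence $K$ is normal in $\overline M$.

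Let $w'\in C$, and let $w$ be a cluster point of the sequence $g_k^{-1}w'$. Then $(w,w')\in R$ and $\dist(w,w')\le\varepsilon$. In particular $w$ is an interior point of $C'$. For $h\in K$ we also have $(w,hw')\in R$, whence $\dist(w,hw')\le\varepsilon$. So $h$ moves $w'$ by at most $2\varepsilon$. Thus $K\subset\mathcal{N}_1$, and the identity component of $K$ is trivial by part 1.

\smallskip
(c) \emph{If, along a subsequence, $q_k\to q$ in $Q$, $g_kq_kg_k^{-1}\to q'$ and $g_kqg_k^{-1}\to q''$, then $q'=q''$.} As $Q$ is locally path-connected, there are continua $T_k\subset Q$ which contain $q_k$ and $q$ and whose diameters tend to $0$. Along a further subsequence, the continua $g_kT_kg_k^{-1}\subset Q'$ converge in the Hausdorff metric to a continuum $T\subset Q'$. It contains $q'$ and $q''$. By (a), $q\times t$ preserves $R$ for every $t\in T$. Therefore $T(q'')^{-1}\subset K$, and $T$ is a point by (b).

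\smallskip
Finally, use (\ref{exhaust}) to write $x_k=q_{k,1}\cdots q_{k,m}y$ with $q_{k,i}\in Q$ and $m$ independent of $k$. Pass to a subsequence along which $q_{k,i}\to q_i$ for each $i$, and along which $g_ky$, $g_kq_{k,i}g_k^{-1}$ and $g_kq_ig_k^{-1}$ all converge. Then $x=q_1\cdots q_my$, and
\begin{align*}
g_kx_k&=(g_kq_{k,1}g_k^{-1})\cdots(g_kq_{k,m}g_k^{-1})\,g_ky,\\
g_kx&=(g_kq_1g_k^{-1})\cdots(g_kq_mg_k^{-1})\,g_ky.
\end{align*}
By (c) these two sequences have the same limit. This contradicts (\ref{fail}).
\end{proof}

\subsection{Finitely generated subgroups with a dense orbit}

We begin with the case in which the commutator subgroup is transitive on the orbit. The preceding results then allow us to construct a locally compact group.

\begin{prop}\label{perfect}
Let $G$, $X$ and $z$ be as in Theorem \ref{FC}, and suppose that $[G,G]z=Gz$. Then there is a finitely generated subgroup $\Delta\subset G$ such that $\Delta z$ is dense in $Gz$.
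\end{prop}

\begin{proof}
Replacing $G$ by $G^\tau$, we may assume that $G$ is locally path-connected. By Proposition \ref{orbits}(2), $O=G/G_z$ is a finite-dimensional Peano space. Let $\rho:G\to\HH(O)$ be the action. We shall use the identity
\begin{equation}\label{comm}
u[g,c]u^{-1}=[ug,c]\,[u,c]^{-1}.
\end{equation}

\textbf{Step 1: a transitive normal subgroup.} For a nonempty finite set $F\subset G$, let $N_F$ be the group generated by all $[g,c]$ with $g\in G$ and $c\in F$. It is path-connected, and it is normal by (\ref{comm}). Choose $F=\{c_1,\dots,c_r\}$ such that $d(N_F,z)$ is maximal, and put $N=N_F$. By Proposition \ref{orbits}(1), $N_{F'}z=Nz$ for every finite $F'\supset F$. The union of these groups $N_{F'}$ is $[G,G]$. Hence $N$ is transitive on $O$.

\medskip
\textbf{Step 2: a locally compact conjugacy class.} Let $S$ be the closed subgroup of all $g\in G$ such that $\rho(g)$ commutes with every $\rho(c_i)$. By (FC), it contains the stabilizer of a point of some power of $X$. So $W=G/S$ is a Peano space by Proposition \ref{orbits}(2). Let $o$ be its base point. The map
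\[
\kappa=(\kappa_1,\dots,\kappa_r):W\to\HH(O)^r,\qquad\kappa_i(go)=\rho(gc_ig^{-1}),
\]
is continuous and injective.

\medskip
\textbf{Step 3: a compact generating set.} For a Peano continuum $\Theta\subset G$ containing $1$, put
\[
Q=\{\rho([\theta,c_i])^{\pm1}:\theta\in\Theta,\ 1\le i\le r\}.
\]
This is a symmetric Peano continuum containing $1$. Let $M$ be the group it generates. Recall that $G$ is an increasing union of such continua $\Theta$. By Baire's theorem, applied in $W$ and in $O$, we can choose $\Theta$ so large that $W_0=\Theta o$ is a neighbourhood of $o$ and that $M$ has an open orbit in $O$. For the second property we use Step 1.

We claim that
\begin{equation}\label{dense}
\rho(N)\subset\overline M .
\end{equation}
Choose a symmetric path-connected neighbourhood $V$ of $1$ in $G$ with $VVo\subset W_0$. Since $\rho([g,c_i])=\kappa_i(go)\kappa_i(o)^{-1}$, we have $\rho([g,c_i])\in Q$ for all $g\in VV$. Let $J=\rho^{-1}(\overline M)$, and let $D$ be the path-connected group generated by the $[v,c_i]$ with $v\in V$ and $1\le i\le r$. By (\ref{comm}), $uDu^{-1}\subset J$ for all $u\in V$. By Proposition \ref{identity} the same holds for all $u\in G$. That is,
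\[
[uv,c_i]\,[u,c_i]^{-1}\in J\qquad\text{for all }u\in G,\ v\in V.
\]
Every $g\in G$ is a product of elements of $V$, and induction on the number of factors gives $[g,c_i]\in J$. This proves (\ref{dense}).

In particular $\overline M$ is transitive on $O$. The complement of the open orbit of $M$ is closed and $M$-invariant, hence $\overline M$-invariant, hence empty. So $M$ is transitive, and Proposition \ref{compact} applies to $Q$. Let $\mathcal{N}$ be the neighbourhood it provides.

\medskip
\textbf{Step 4: a convergence criterion.} Let $\mathcal{A}$ be the closure of the image of $G$ in $\HH(O)\times\HH(W)$. It is a connected Polish group. For $a\in\mathcal{A}$, write $\bar a$ for its component in $\HH(O)$. By continuity,
\begin{equation}\label{equiv}
\kappa_i(aw)=\bar a\,\kappa_i(w)\,\bar a^{-1}\qquad\text{for all }w\in W.
\end{equation}
Since $\kappa$ is injective, $\mathcal{A}$ acts faithfully on $O$. We claim:

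\begin{quote}
If $\bar b_k\to1$ and the points $b_ko$ stay in a compact subset of $W$, then $b_k\to1$ in $\mathcal{A}$.
\end{quote}

Let $C\subset W$ be a continuum containing $o$. Let $C'$ be a compact neighbourhood of $C$ containing all the points $b_ko$. By (\ref{equiv}), $\kappa\circ b_k\to\kappa$ uniformly on $C$. The compact sets $\kappa(C)$ and $\kappa(\partial C')$ are disjoint. So for large $k$ the connected set $b_kC$ misses $\partial C'$. As it meets $C'$, it lies in $C'$. But $\kappa$ is an embedding on the compact set $C'$, so $b_k\to\mathrm{id}$ uniformly on $C$. Every compact subset of $W$ lies in such a continuum $C$, and the claim follows.

\medskip
\textbf{Step 5: local compactness.} Let $W_1$ be a compact neighbourhood of $W_0$. The set
\[
\mathcal{U}=\{a\in\mathcal{A}:\ \bar a\in\mathcal{N},\ \ a^{\pm1}o\in W_0,\ \ a^{\pm1}W_0\subset W_1\}
\]
is a neighbourhood of $1$ in $\mathcal{A}$. The set
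\[
Q'=\bigcup_{i=1}^r\kappa_i(W_1)\,\kappa_i(W_1)^{-1}
\]
is compact and lies in $\rho(N)$, hence in $\overline M$ by (\ref{dense}). By (\ref{equiv}), $\bar aQ\bar a^{-1}\cup\bar a^{-1}Q\bar a\subset Q'$ for all $a\in\mathcal{U}$.

By Proposition \ref{compact}(2), every sequence in $\mathcal{U}$ has a subsequence $(a_k)$ for which $\bar a_k$ converges in $\HH(O)$. The points $a_k^{-1}a_lo$ and $a_ka_l^{-1}o$ all lie in $W_1$. Step 4 therefore shows that $a_k^{-1}a_l\to1$ and $a_ka_l^{-1}\to1$ as $k,l\to\infty$. So $(a_k)$ converges in $\mathcal{A}$. Thus $\mathcal{U}$ is relatively compact, and $\mathcal{A}$ is locally compact.

\medskip
\textbf{Step 6: conclusion.} By (L1), $\mathcal{A}$ is a Lie group. By (L2), the image of $G$ in $\mathcal{A}$ is a connected immersed Lie subgroup. Let $\xi_1,\dots,\xi_s$ be a basis of its Lie algebra. The elements $\exp\xi_j$ and $\exp(\sqrt2\,\xi_j)$ generate a dense subgroup of it. Choose preimages of these elements in $G$, and let $\Delta$ be the group they generate. The $\Delta$-orbit of the base point is dense in $O$. Since $O$ maps continuously onto $Gz$, the set $\Delta z$ is dense in $Gz$.
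\end{proof}

\begin{prop}\label{fg}
The conclusion of Proposition \ref{perfect} holds without the assumption $[G,G]z=Gz$.
\end{prop}

\begin{proof}
We argue by induction on $d(G,z)$. Put $G'=[G,G]$. This group is $\sigma$-Peano, and its action satisfies (FC). If $G'z=Gz$, we apply Proposition \ref{perfect}. Otherwise $d(G',z)<d(G,z)$ by Proposition \ref{orbits}(1). By induction there is then a finitely generated subgroup $\Delta'\subset G'$ such that $\Delta'z$ is dense in $G'z$.

Let $S$ be the closure of the subgroup $G'G_z$ in $G^\tau$. The quotient $G^\tau/S$ is a connected metrizable abelian group, and it is locally compact by Proposition \ref{orbits}(2). By (L4) there is a finitely generated subgroup $\Delta''\subset G$ with dense image in $G^\tau/S$. Then $\Delta''G'G_z$ is dense in $G^\tau$, so $\Delta''G'z$ is dense in $Gz$.

Let $\Delta$ be generated by $\Delta'$ and $\Delta''$. The closure of $\Delta z$ contains $G'z$ and is invariant under $\Delta''$. It therefore contains $Gz$.
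\end{proof}

\begin{proof}[Proof of Theorem \ref{FC}]
Take $\Delta$ as in Proposition \ref{fg}. By (FC) there is a point $\mathbf{x}$ of some power of $X$ whose stabilizer commutes with the finitely many generators of $\Delta$. An element of $G$ fixing both $\mathbf{x}$ and $z$ then fixes $\Delta z$ pointwise, hence also $Gz$. Thus
\[
G_{(\mathbf{x},z)}\subset G_{[z]} .
\]
By Proposition \ref{orbits}(2), applied to the point $(\mathbf{x},z)$, the group $G^\tau/G_{[z]}$ is connected and locally compact. It acts faithfully and transitively on the finite-dimensional Peano space $G^\tau/G_z$. By (L1) it is a Lie group.
\end{proof}

\end{document}
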